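\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On a fully nonlinear Sobolev trace functional]{On local minimizers of a fully nonlinear Sobolev trace functional}
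\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\sigma_2$-curvature; boundary curvature; Sobolev trace inequality; second variation}
\subjclass[2020]{Primary 58J32; Secondary 53C18, 53C21, 58E11}

\begin{abstract}
Case and Wang classified the local minimizers of $\int\sigma_2+\oint H_2$ among conformal metrics of fixed boundary volume on the Euclidean $(n+1)$-ball, $n=4,5$, under an ellipticity condition, and they obtained an analogous result for $n=3$. We give one short proof of both theorems. As in their work, the second variation bounds the functional from above. We get this bound from a single integration by parts, and we get the opposite bound from a monotonicity along the segment joining the metric to the Euclidean one. A brief additional argument removes the restriction on the dimension and the ellipticity condition.
\end{abstract}
\maketitle

\section{Introduction}
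\label{sec:intro}

Escobar's sharp Sobolev trace inequality~\cite{Escobar} concerns the metrics $g=e^{2u}dx^2$ on the closed unit ball $B=B^{n+1}\subset\bR^{n+1}$, $n\geq2$. Let $\iota\colon S^n\to B$ be the inclusion of the boundary, let $\omega_n$ be the Euclidean volume of $S^n$, and put
\[ \mV := \left\{ g=e^{2u}dx^2 \;\middle|\; u\in C^\infty(B),\ \Vol_{\iota^\ast g}(S^n)=\omega_n \right\}. \]
The inequality says that the flat metrics are exactly the minimizers in $\mV$ of
\[ \frac{1}{2n}\int_B R^g\,\dvol_g + \oint_{S^n} H^g\,\dvol_{\iota^\ast g}, \]
where $R^g$ is the scalar curvature and $H^g$ is the average of the principal curvatures of the boundary.

This functional has a fully nonlinear counterpart. Following Viaclovsky~\cite{Viaclovsky}, write $\sigma_k$ for the elementary symmetric functions of the Schouten tensor $P=\frac{1}{n-1}\bigl(\Ric-\frac{R}{2n}g\bigr)$, so that $\sigma_1=\frac{R}{2n}$ and $\sigma_2=\frac12(\sigma_1^2-\lv P\rv^2)$. S.~Chen~\cite{Chen} found the boundary term that accompanies $\sigma_2$. On the umbilic boundary $S^n$ it is
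\[ H_2 := H\tr_{\iota^\ast g}P\rv_{TS^n} + \frac n3H^3 , \]
and the resulting functional is
\[ \mS_2(g) := \int_B\sigma_2^g\,\dvol_g + \oint_{S^n}H_2^g\,\dvol_{\iota^\ast g} . \]
When $n=3$ this does not depend on $u$, and its role is taken by
\[ \mF_2(g) := \int_0^1\left\{ \int_B u\,\sigma_2^{g_s}\,\dvol_{g_s} + \oint_{S^n}u\,H_2^{g_s}\,\dvol_{\iota^\ast g_s}\right\}ds, \qquad g_s:=e^{2su}dx^2 . \]

Case and Wang~\cite{CW20} conjectured sharp inequalities for these functionals in the cone
\[ \mC_1 := \left\{ g=e^{2u}dx^2 \;\middle|\; \sigma_1^g\geq0,\ H^g>0 \right\} . \]
Their main evidence is the following pair of theorems.

\begin{thm}[Case--Wang]
\label{thm:main}
Let $n\in\{4,5\}$. If $g\in\mC_1$ locally minimizes $\mS_2\colon\mV\to\bR$, then $\Phi^\ast g=dx^2$ for some conformal diffeomorphism $\Phi$ of $B^{n+1}$.
\end{thm}

\begin{thm}[Case--Wang]
\label{thm:critical}
Let $n=3$. If $g\in\mC_1$ locally minimizes $\mF_2\colon\mV\to\bR$, then $\Phi^\ast g=dx^2$ for some conformal diffeomorphism $\Phi$ of $B^4$.
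\end{thm}

We know of three proofs. The original one follows the method of Frank and Lieb~\cite{FrankLieb}; see~\cite{Case} for the closed sphere. It polarizes $\sigma_2$ and $H_2$ into trilinear operators, computes their commutators with the coordinate functions, and brings the energy to a positive form by repeated integration by parts. The case $n=3$ requires a second family of operators.

The other two proofs are recent. They give more, since they classify all critical points in $\mC_1$ for every $n\geq3$, removing a pinching hypothesis from~\cite{CW18}. Both use a Pohozaev identity for the second Newton tensor. Wu~\cite{Wu} combines it with an Obata-type identity on the boundary to show that the boundary is round, and then invokes the rigidity theorem of Shi and Tam~\cite{ShiTam}. X.~Chen and Wei~\cite{ChenWei}, who treat every $\sigma_k$ with $k\geq2$, show that the boundary is round by an Obata--Escobar argument with an auxiliary function coming from the hyperbolic metric, and then apply the maximum principle.

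In this note we prove Theorems~\ref{thm:main} and~\ref{thm:critical} together, using only the linearization of $(\sigma_2;H_2)$ and Hersch's balancing lemma. After a conformal diffeomorphism, a local minimizer $g=e^{2u}dx^2\in\mC_1$ satisfies
\begin{equation}
\label{eqn:squeeze}
 \frac n3\oint_{S^n}e^{(n-3)u} \leq \mS_2(g) \leq \frac n3\oint_{S^n}e^{(n-3)u} + \frac{n(n-5)}{6}\int_Be^{(n-3)u}\lv\nabla u\rv^2 ,
\end{equation}
and for $n\geq4$ the first inequality is strict unless $u$ is constant. Both theorems follow at once.

The idea of testing the second variation on balanced coordinate functions is that of Hersch~\cite{Hersch} and Frank--Lieb, and Case and Wang brought it to this problem. For $n\geq4$, both bounds in~\eqref{eqn:squeeze} can be extracted from their computations~\cite[Section~5]{CW20}. Our contribution is an argument that makes those computations unnecessary. The two sides of the first inequality are the values at $s=0$ and $s=1$ of a weighted total curvature of $g_s$, and ellipticity makes this quantity monotone in $s$. Integrating along $g_s$ is a familiar way to construct conformal primitives such as $\mF_2$ (cf.~\cite{BrendleViaclovsky,CW18}); the point here is the choice of weight. The second inequality needs only the trace of the first Newton tensor. No multilinear operator, commutator, Pohozaev identity or Obata identity appears, and no separate argument is needed to pass from the boundary to the interior.

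Like Case and Wang, we use local minimality only through the first two variations. Put $\mA:=\frac{1}{n-3}\mS_2$ if $n\geq4$ and $\mA:=\mF_2$ if $n=3$. We call $g\in\mV$ \emph{stable} if, along every smooth curve in $\mV$ through $g$, the first derivative of $\mA$ at $g$ is zero and the second is nonnegative. Local minimizers are stable. With a little more work, our argument gives the following extension, which for $g\in\mC_1$ also follows from~\cite{ChenWei,Wu}.

\begin{thm}
\label{thm:general}
Let $n\geq3$. If $g\in\mV$ is stable, then $\Phi^\ast g=dx^2$ for some conformal diffeomorphism $\Phi$ of $B^{n+1}$.
\end{thm}

Section~\ref{sec:bg} recalls the linearization of $(\sigma_2;H_2)$. The lower and upper bounds in~\eqref{eqn:squeeze} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, respectively. Section~\ref{sec:classification} deduces the three theorems.

\section{Background}
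\label{sec:bg}

From now on $n\geq3$. Derivatives, inner products and integrals are Euclidean unless a metric is indicated, and a bar marks an operator of the boundary. Given $g=e^{2u}dx^2$, we write
\[ w := e^{(n-3)u} . \]

Let $T_1:=\sigma_1g-P$ be the first Newton tensor. If $\sigma_1,\sigma_2\geq0$, then $\lv P\rv\leq\sigma_1$. Hence
\begin{equation}
\label{eqn:elliptic}
 \sigma_1\geq0,\ \sigma_2\geq0 \quad\Longrightarrow\quad T_1\geq0 .
\end{equation}
With $\eta$ the outward unit normal of $g$, the standard transformation laws are
\begin{equation}
\label{eqn:laws}
 P^{e^{2\psi}g} = P^g-\nabla_g^2\psi+d\psi\otimes d\psi-\tfrac12\lv d\psi\rv_g^2\,g, \qquad H^{e^{2\psi}g}=e^{-\psi}(H^g+\eta\psi) .
\end{equation}
In particular, $g=e^{2u}dx^2$ has $H^g=e^{-u}(1+\partial_ru)$ and
\begin{equation}
\label{eqn:T1}
 T_1^g = \bigl(\nabla^2u-(\Delta u)\,dx^2\bigr) - \Bigl(du\otimes du+\frac{n-2}{2}\lv\nabla u\rv^2dx^2\Bigr) .
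\end{equation}

For $\phi,\psi\in C^\infty(B)$ define
\begin{align*}
 \mu_g(\phi) & := \int_B\phi\,\sigma_2^g\,\dvol_g+\oint_{S^n}\phi\,H_2^g\,\dvol_{\iota^\ast g}, \\
 D_g(\phi,\psi) & := \int_BT_1^g(\nabla^g\phi,\nabla^g\psi)\,\dvol_g+\oint_{S^n}H^g\lp\onabla^g\phi,\onabla^g\psi\rp_g\,\dvol_{\iota^\ast g} .
\end{align*}
Thus $\mS_2(g)=\mu_g(1)$ and $\mu_{dx^2}(\phi)=\frac n3\oint_{S^n}\phi$. In Euclidean terms,
\begin{equation}
\label{eqn:D}
 D_g(\phi,\psi) = \int_Bw\,T_1^g(\nabla\phi,\nabla\psi)+\oint_{S^n}w\,(1+\partial_ru)\lp\onabla\phi,\onabla\psi\rp .
\end{equation}

The next lemma is the known formula that makes $(\sigma_2;H_2)$ variational~\cite{CW18,Chen}. We include its proof.

\begin{lem}
\label{lem:linearization}
Let $g_t=e^{2u_t}dx^2$ be a smooth family of metrics and put $\psi=\partial_tu_t$. For every $\phi\in C^\infty(B)$,
\[ \frac{d}{dt}\mu_{g_t}(\phi) = (n-3)\mu_{g_t}(\phi\psi)+D_{g_t}(\phi,\psi) . \]
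\end{lem}

\begin{proof}
In this proof all operators are those of $g_t$. The traces of $P$ and $\nabla^2\psi$ over $TS^n$ are $T_1(\eta,\eta)$ and $\oDelta\psi+nH\eta\psi$, respectively. Hence~\eqref{eqn:laws} gives
\begin{align*}
 \partial_t\sigma_2+4\psi\sigma_2 & = -\lp T_1,\nabla^2\psi\rp = -\Div\bigl(T_1(\nabla\psi)\bigr), \\
 \partial_tH_2+3\psi H_2 & = T_1(\eta,\eta)\,\eta\psi-H\oDelta\psi = T_1(\eta,\nabla\psi)-\overline{\Div}\bigl(H\onabla\psi\bigr) .
\end{align*}
The last equality in the first line is the contracted Bianchi identity $\Div T_1=0$. The one in the second line is the Codazzi equation $T_1(\eta,Y)=YH$ for $Y$ tangent to the umbilic boundary. The two volume elements have logarithmic derivatives $(n+1)\psi$ and $n\psi$. Now multiply by $\phi$ and integrate by parts; the terms $\phi\,T_1(\eta,\nabla\psi)$ cancel.
\end{proof}

It follows that, in every dimension $n\geq3$,
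\begin{equation}
\label{eqn:first}
 \frac{d}{dt}\mA(g_t)=\mu_{g_t}(\partial_tu_t) .
\end{equation}
For $n\geq4$, take $\phi=1$ in the lemma. For $n=3$ we have $\mF_2(g)=\int_0^1\mu_{g_s}(u)\,ds$ with $g_s=e^{2su}dx^2$. Since $D$ is symmetric, the derivative of this in the direction $\psi$ is
\[ \int_0^1\bigl[\mu_{g_s}(\psi)+sD_{g_s}(u,\psi)\bigr]ds = \int_0^1\frac{d}{ds}\bigl[s\,\mu_{g_s}(\psi)\bigr]ds = \mu_g(\psi) . \]
The right-hand side of~\eqref{eqn:first} is unchanged when the curve is pulled back by a conformal diffeomorphism of $B$. Such maps therefore preserve stability. They also preserve $\mV$ and $\mC_1$.

\section{A lower bound for the total curvature}
\label{sec:lower}

We apply Lemma~\ref{lem:linearization} along $g_s=e^{2su}dx^2$, with a weight chosen to cancel the term of order zero. Since $\partial_sw^{1-s}=-(n-3)uw^{1-s}$, every $\chi\in C^\infty(B)$ satisfies
\begin{equation}
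\label{eqn:path}
 \frac{d}{ds}\mu_{g_s}\bigl(\chi w^{1-s}\bigr) = D_{g_s}\bigl(\chi w^{1-s},u\bigr) .
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:critical} need only $\chi=1$. In that case ellipticity gives the right-hand side a sign, because $w^{1-s}$ is a nondecreasing function of $u$.

\begin{prop}
\label{prop:lower}
If $g=e^{2u}dx^2$ has $T_1^g\geq0$ and $H^g\geq0$, then
\[ \mS_2(g)-\frac n3\oint_{S^n}w \geq (n-3)\left[\frac{n}{24}\int_Bw\lv\nabla u\rv^4+\frac13\oint_{S^n}w\lv\onabla u\rv^2\right] . \]
\end{prop}

\begin{proof}
The function $m(s):=\mu_{g_s}(w^{1-s})$ has $m(0)=\frac n3\oint_{S^n}w$ and $m(1)=\mS_2(g)$. By~\eqref{eqn:path}, and by~\eqref{eqn:D} applied to $g_s$,
\begin{equation}
\label{eqn:mprime}
 m'(s) = (n-3)(1-s)\left[\int_Bw\,T_1^{g_s}(\nabla u,\nabla u)+\oint_{S^n}w\,(1+s\,\partial_ru)\lv\onabla u\rv^2\right] .
\end{equation}
The two terms in~\eqref{eqn:T1} are linear and quadratic in $u$, respectively. So for $0\leq s\leq1$,
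\begin{align*}
 T_1^{g_s}(\nabla u,\nabla u) & = s\,T_1^g(\nabla u,\nabla u)+\frac n2s(1-s)\lv\nabla u\rv^4 \geq \frac n2s(1-s)\lv\nabla u\rv^4, \\
 1+s\,\partial_ru & = s\,e^uH^g+(1-s) \geq 1-s .
\end{align*}
Insert these in~\eqref{eqn:mprime} and integrate over $[0,1]$.
\end{proof}

\section{An upper bound at local minimizers}
\label{sec:upper}

Lemma~\ref{lem:linearization} also gives the Euler--Lagrange equation and the second variation.

\begin{prop}
\label{prop:stable}
If $g\in\mV$ is stable, then $\sigma_2^g=0$, and
\begin{equation}
\label{eqn:spectral}
 D_g(\phi,\phi)\geq\frac{3\mS_2(g)}{\omega_n}\oint_{S^n}\phi^2\,\dvol_{\iota^\ast g}
\end{equation}
for every $\phi\in C^\infty(B)$ with $\oint_{S^n}\phi\,\dvol_{\iota^\ast g}=0$.
\end{prop}

\begin{proof}
Write $[f]$ for the average of $f$ over $(S^n,\iota^\ast g)$, and suppose that $[\phi]=0$. Set $a(t):=-\frac1n\log[e^{nt\phi}]$. Then $g_t:=e^{2(t\phi+a(t))}g$ lies in $\mV$, while $a(0)=a'(0)=0$ and $a''(0)=-n[\phi^2]$. By~\eqref{eqn:first},
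\[ \frac{d}{dt}\mA(g_t)=\mu_{g_t}(\phi)+a'(t)\,\mS_2(g_t) . \]
At $t=0$ this gives $\mu_g(\phi)=0$. Taking $\phi=f-[f]$, we find that $\mu_g(f)=\mS_2(g)[f]$ for all $f\in C^\infty(B)$. In particular, $\sigma_2^g=0$. Differentiating once more,
\[ 0\leq(n-3)\mu_g(\phi^2)+D_g(\phi,\phi)-n\,\mS_2(g)[\phi^2] = D_g(\phi,\phi)-3\,\mS_2(g)[\phi^2] . \qedhere \]
\end{proof}

We say that $g$ is \emph{balanced} if $\oint_{S^n}x^i\,\dvol_{\iota^\ast g}=0$ for each coordinate function $x^i$.

\begin{cor}
\label{cor:upper}
If $g=e^{2u}dx^2\in\mV$ is stable and balanced, then
\[ \mS_2(g)-\frac n3\oint_{S^n}w \leq \frac{n(n-5)}{6}\int_Bw\lv\nabla u\rv^2 . \]
\end{cor}

\begin{proof}
Sum~\eqref{eqn:spectral} over $\phi=x^1,\dotsc,x^{n+1}$, using~\eqref{eqn:D}. On $S^n$ we have $\sum(x^i)^2=1$ and $\sum\lv\onabla x^i\rv^2=n$, and in $B$ the sum produces the trace of~\eqref{eqn:T1}. Thus
\[ 3\mS_2(g) \leq -n\int_Bw\Bigl(\Delta u+\frac{n-1}{2}\lv\nabla u\rv^2\Bigr)+n\oint_{S^n}w\,(1+\partial_ru) . \]
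Finally, $\oint_{S^n}w\,\partial_ru-\int_Bw\,\Delta u=(n-3)\int_Bw\lv\nabla u\rv^2$.
\end{proof}

Every metric can be balanced. This is Hersch's lemma~\cite{Hersch}, and we recall its proof by the conformal barycenter (cf.~\cite{DouadyEarle}).

\begin{lem}
\label{lem:balance}
For each $g=e^{2u}dx^2$ there is a conformal diffeomorphism $\Phi$ of $B$ such that $\Phi^\ast g$ is balanced.
\end{lem}

\begin{proof}
For $\lv y\rv<1=\lv x\rv$, put $K(x,y):=\lv x-y\rv^2/(1-\lv y\rv^2)$. The function $b_g(y):=\oint_{S^n}\log K(\cdot,y)\,\dvol_{\iota^\ast g}$ tends to $+\infty$ as $\lv y\rv\to1$, so it has a minimum point. Choose a M\"obius transformation $\Phi$ of $B$ sending $0$ to this point. Since $K(\Phi(x),\Phi(y))=\lv\Phi'(x)\rv K(x,y)$, the functions $b_{\Phi^\ast g}$ and $b_g\circ\Phi$ differ by a constant. Hence $0=\nabla b_{\Phi^\ast g}(0)=-2\oint_{S^n}x\,\dvol_{\iota^\ast\Phi^\ast g}$.
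\end{proof}

\section{Classification of local minimizers}
\label{sec:classification}

\subsection{The theorems of Case and Wang}
\label{subsec:low}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:critical}]
By Lemma~\ref{lem:balance}, we may assume that $g=e^{2u}dx^2\in\mV\cap\mC_1$ is stable and balanced. Then $\sigma_2^g=0$ by Proposition~\ref{prop:stable}, so $T_1^g\geq0$ by~\eqref{eqn:elliptic}. Proposition~\ref{prop:lower} and Corollary~\ref{cor:upper} now give
\[ (n-3)\int_Bw\lv\nabla u\rv^4+4(5-n)\int_Bw\lv\nabla u\rv^2\leq0 . \]
As $3\leq n\leq5$, the function $u$ is constant. Since $g\in\mV$, it is zero.
\end{proof}

\subsection{The general case}
\label{subsec:general}

The two lemmas below are needed only for Theorem~\ref{thm:general}. The first is Legendre's necessary condition, and it replaces the assumption $g\in\mC_1$.

\begin{lem}
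\label{lem:legendre}
If $g\in\mV$ is stable, then $T_1^g\geq0$ and $H^g\geq0$.
\end{lem}

\begin{proof}
Adding a constant to $\phi$ does not change $D_g(\phi,\phi)$. So~\eqref{eqn:spectral} gives a constant $C$ such that $D_g(\phi,\phi)\geq-C\oint_{S^n}\phi^2$ for all $\phi\in C^\infty(B)$. Let $\xi\in\bR^{n+1}$ and $\chi\in C^\infty(B)$. Adding this inequality for $\phi=\chi\cos(\lambda\lp\xi,x\rp)$ and $\phi=\chi\sin(\lambda\lp\xi,x\rp)$ yields
\begin{multline*}
 \int_Bw\chi^2\,T_1^g(\xi,\xi)+\oint_{S^n}w\chi^2e^uH^g\,\bigl\lv\onabla\lp\xi,x\rp\bigr\rv^2 \\
 \geq-\lambda^{-2}\Bigl(D_g(\chi,\chi)+C\oint_{S^n}\chi^2\Bigr) .
\end{multline*}
Taking $\chi$ supported in the open ball and letting $\lambda\to\infty$ shows that $T_1^g\geq0$. Next take $\chi=\chi_0\,e^{\lambda(\lv x\rv^2-1)}$ with $\chi_0\in C^\infty(B)$ fixed. As $\lambda\to\infty$, the first integral and the right-hand side are $O(\lambda^{-1})$, while the second integral does not depend on $\lambda$. Since $\chi_0$ and $\xi$ are arbitrary, $H^g\geq0$.
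\end{proof}

The second lemma lets us use the boundary term in Proposition~\ref{prop:lower}. Its proof uses the multiplier $1-\lv x\rv^2$, which Case and Wang apply to Escobar's functional in~\cite[Subsection~5.1]{CW20}.

\begin{lem}
\label{lem:rellich}
If $g=e^{2u}dx^2$ has $\sigma_2^g=0$ and $T_1^g\geq0$, then
\[ \oint_{S^n}w\lv\onabla u\rv^2\geq n\int_Bw\Bigl(\lv\nabla u\rv^2-\frac13\lv\nabla u\rv^3\Bigr) . \]
\end{lem}

\begin{proof}
Take $\chi=1-\lv x\rv^2$ in~\eqref{eqn:path}. Then $\mu_{g_s}(\chi w^{1-s})$ vanishes at $s=0$ and at $s=1$. We saw in the proof of Proposition~\ref{prop:lower} that $T_1^{g_s}(\nabla u,\nabla u)\geq0$, so
\[ \frac{d}{ds}\mu_{g_s}(\chi w^{1-s})\geq-2\int_Bw\,T_1^{g_s}(x,\nabla u) . \]
Write $A:=\nabla^2u-(\Delta u)\,dx^2$. Integrating in $s$ and using~\eqref{eqn:T1}, we get
\[ \int_Bw\,A(x,\nabla u)\geq\frac n3\int_Bw\lv\nabla u\rv^2\lp x,\nabla u\rp\geq-\frac n3\int_Bw\lv\nabla u\rv^3 . \]
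The vector field $Y:=\lv\nabla u\rv^2x-\lp x,\nabla u\rp\nabla u$ is orthogonal to $\nabla w$. It satisfies $\Div Y=n\lv\nabla u\rv^2+A(x,\nabla u)$ in $B$ and $\lp Y,x\rp=\lv\onabla u\rv^2$ on $S^n$. The divergence theorem applied to $wY$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $g=e^{2u}dx^2$ is balanced. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:legendre}, it has $\sigma_2^g=0$, $T_1^g\geq0$ and $H^g\geq0$. Put $q:=\lv\nabla u\rv$. Corollary~\ref{cor:upper}, Proposition~\ref{prop:lower} and Lemma~\ref{lem:rellich} give
\[ \frac{n-5}{6}\int_Bwq^2 \geq (n-3)\int_Bwq^2\Bigl(\frac{q^2}{24}-\frac q9+\frac13\Bigr) \geq \frac{n-3}{6}\int_Bwq^2 , \]
because the quadratic in parentheses has minimum $\frac{7}{27}>\frac16$. Hence $q=0$, and so $u=0$.
\end{proof}

\begin{remark}
Stability is the appropriate reading of local minimality in these theorems, and it is all that the proof in~\cite{CW20} uses. The metric $dx^2$ is stable, since for it~\eqref{eqn:spectral} is the Poincar\'e inequality on $S^n$. However, let $n\geq4$ and let $\phi=\phi(r)$ be smooth, radial, nonincreasing, nonconstant and supported in the open ball. Then $e^{2t\phi}dx^2\in\mV$, and~\eqref{eqn:mprime} gives
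\[ \mS_2(e^{2t\phi}dx^2)=\mS_2(dx^2)-\frac{n(n-3)}{6}\,t^3\int_B\frac{\phi'(r)^3}{r}+O(t^4) . \]
The cubic term is nonzero, so on the whole of $\mV$ the flat metric minimizes $\mS_2$ only to second order.
\end{remark}

\end{document}
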